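\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{Double shifted diagonals and the spectrum of the Macdonald operator at $t^2q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.}
Kasatani, Miwa, Sergeev and Veselov proved that certain modified Macdonald
polynomials, specialized at $t^2q=1$, form a basis of the ideal of symmetric
polynomials which vanish for $x_2=tx_1$, $x_4=tx_3$. We give a simpler proof of
this theorem by comparing the eigenvalues of the first Macdonald operator with
those of its restriction to this subspace. It uses only the definition of the
Macdonald polynomials and the product formula for their principal
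specialization.}

\section{Introduction}

The study of the equations satisfied by polynomials with roots of prescribed
multiplicities goes back to Cayley \cite{Cayley}. In terms of the roots, one asks
for the ideal of symmetric polynomials vanishing on a given diagonal. For one
multiple root, Feigin, Jimbo, Miwa and Mukhin \cite{FJMM,FJMM02} found a basis of
this ideal consisting of Jack polynomials, and a basis of its $t$-shifted version
consisting of Macdonald polynomials. Kasatani \cite{K} simplified their proof by
means of the symmetry relation, which exchanges the label and the argument of a
Macdonald polynomial. He later gave a nonsymmetric version \cite{K2}.

The case of two double roots was settled by Kasatani, Miwa, Sergeev and Veselov
\cite{KMSV}. Their main theorem gives a basis of the ideal $J_n$ defined by
$f(x,tx,y,ty,x_5,\dots,x_n)=0$. Some of its elements are combinations of two
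Macdonald polynomials. The proof follows the method of \cite{K}. It applies the
symmetry relation to two auxiliary families of ``thick'' partitions, counts the
zeros of the principal specializations case by case, and concludes by
interpolation. It also relies on the one-diagonal theorem of \cite{FJMM02}.

Here we prove the same theorem without any of these steps. At $t^2q=1$ the first
Macdonald operator can be restricted to the double diagonal, and the possible
eigenvalues of the restriction can be read off from a leading monomial. A
generalized eigenfunction with any other eigenvalue must restrict to zero. This
gives the zero condition for all admissible partitions outside one family. For
that family a space of dimension three restricts to a space of dimension at most
two, and the kernel supplies the required polynomial. The coefficients in the
two-term combinations are then checked in three and four variables.

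Several ingredients are borrowed. The computation showing that the operator
restricts is that of \cite[Lemma 3.1]{FJMM02}. Up to normalization, the
restriction is a deformed Macdonald--Ruijsenaars operator of Sergeev and Veselov
\cite{SV}, who also used leading monomials of restricted Macdonald polynomials,
for non-special parameters. Our upper estimate for $J_n$ is the argument of
\cite[Section 3]{KMSV}, which originates in \cite{FS}, written without passing to
the dual space. We prove everything that we need from these sources.

In Section 2 we state the theorem and find the partitions which share an
eigenvalue with an admissible one. Section 3 contains the upper estimate, and
Section 4 the construction of the basis. In the last section we describe $J_n$ in
terms of generalized eigenspaces.

\section{Zero condition on the double diagonals and admissible partitions}

Let $n\geq4$, $K=\mathbb{C}(t)$ and $\Lambda_n=K[x_1,\dots,x_n]^{\mathfrak{S}_n}$.
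For a polynomial $f$ put
\[
\rho f=f(x,tx,y,ty,x_5,\dots,x_n).
\]
We study the graded ideal $J_n=\{f\in\Lambda_n;\ \rho f=0\}$.

Let $\pi_n$ be the set of partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$.
Zeros are counted as parts. Two parts form a {\it close pair} if they differ by at
most $1$.

\begin{defn}\normalfont
A partition is {\it admissible} if it contains neither two disjoint close pairs
nor four parts of the form $(l+2,l,l,l)$.
\end{defn}

Thus at most two of the gaps $\lambda_j-\lambda_{j+1}$ of an admissible partition
are smaller than $2$, and if there are two, they are adjacent. As in \cite{KMSV},
we divide the admissible partitions into three disjoint classes. In the first two
we define a partition $\nu$ by changing only the displayed parts.

\medskip
{\it Case A.}\quad $(\lambda_i,\dots,\lambda_{i+3})=(a,a,a,a-2)$ for some $i$ and $a$. Put
\[
(\nu_i,\dots,\nu_{i+3})=(a+1,a-1,a-1,a-1).
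\]

{\it Case B.}\quad $(\lambda_i,\lambda_{i+1},\lambda_{i+2})=(a+1,a,a-1)$ for some $i$ and $a$. Put
\[
(\nu_i,\nu_{i+1},\nu_{i+2})=(a,a,a).
\]

{\it Case C.}\quad All other admissible partitions.
\medskip

We quote the following facts, valid for any number of variables, from
\cite[Chapter VI, \S\S3, 4 and (6.11)]{Mac}. Let $T_j$ be the substitution
$x_j\mapsto qx_j$, and let
\[
D=\sum_{j=1}^nA_jT_j,\qquad A_j=\prod_{k\neq j}\frac{tx_j-x_k}{x_j-x_k}.
\]
In the basis of monomial symmetric polynomials $m_\lambda$, the operator $D$ has
entries in $\mathbb{Z}[q,t]$ and is triangular for the dominance order $<$. Its
diagonal entries are $\varepsilon_\lambda=\sum_jq^{\lambda_j}t^{n-j}$, and they are
distinct. The Macdonald polynomial $P_\lambda$ is defined by
\[
DP_\lambda=\varepsilon_\lambda P_\lambda,\qquad
P_\lambda\in m_\lambda+\sum_{\mu<\lambda}\mathbb{C}(q,t)\,m_\mu .
\]
With $u_0(f)=f(1,t,\dots,t^{n-1})$ we have
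\begin{equation}\label{EV}
u_0(P_\lambda)=t^{\sum_j(j-1)\lambda_j}\prod_{j<k}B_{k-j}(\lambda_j-\lambda_k),
\qquad
B_s(m)=\prod_{r=0}^{m-1}\frac{1-q^rt^{s+1}}{1-q^rt^s}.
\end{equation}

The {\it modified Macdonald polynomial} is
\[
\bar P_\lambda=P_\lambda-\kappa P_\nu,\qquad
\kappa=\frac{u_0(P_\lambda)}{u_0(P_\nu)},
\]
in Cases A and B, and $\bar P_\lambda=P_\lambda$ in Case C. We call an element $F$
of $\mathbb{C}(q,t)$, or a polynomial over this field, {\it regular} if it has no
pole at $t^2q=1$. We then write $[F]=F|_{q=t^{-2}}$.

\begin{thm}[{\cite[Theorem 2.2]{KMSV}}]\label{thm:main}
If $\lambda\in\pi_n$ is admissible, then $\bar P_\lambda$ is regular and
$[\bar P_\lambda]\in J_n$. These polynomials $[\bar P_\lambda]$ form a basis of
$J_n$ over $K$.
\end{thm}

We use the following total order on $\pi_n$: $\mu\prec\lambda$ if the smallest
integer which has different multiplicities in $\mu$ and $\lambda$ occurs more often
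in $\lambda$. Equivalently, $\mu_j>\lambda_j$ for the last $j$ at which they differ.
The second description shows that $\mu<\lambda$ implies $\mu\prec\lambda$. The first
shows that
\begin{equation}\label{UNION}
\mu\prec\lambda\iff\mu\cup\eta\prec\lambda\cup\eta ,
\end{equation}
where $\cup$ denotes the union of the multisets of parts. The {\it leading
partition} of a nonzero symmetric polynomial is the $\prec$-largest $\mu$ such that
$m_\mu$ occurs in it.

The specialized eigenvalues are
\[
[\varepsilon_\lambda]=\sum_{j=1}^nt^{\,n-c_j(\lambda)},\qquad c_j(\lambda)=2\lambda_j+j.
\]
We write $\sigma\sim\lambda$ if $[\varepsilon_\sigma]=[\varepsilon_\lambda]$. Since $t$
is an indeterminate, this means that the sequence $c(\sigma)$ is a permutation of
$c(\lambda)$. For every partition,
\begin{equation}\label{STEP}
c_{j+1}(\lambda)-c_j(\lambda)=1-2(\lambda_j-\lambda_{j+1})\leq1 .
\end{equation}

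Define the {\it window} $W$ of an admissible $\lambda$ to be $\{i,\dots,i+3\}$ in
Case A. In Cases B and C let $W$ be the set of indices of the parts which belong to
a close pair. This is an interval, possibly empty, with at most three elements.
In Case A, part (ii) of the next lemma is \cite[Lemma 2.4]{KMSV}.

\begin{lem}\label{lem:class}
Let $\lambda$ be admissible.

$(i)$ If $j\notin W$, then $c_j(\lambda)$ is at least $2$ smaller than every earlier
term of $c(\lambda)$, and at least $2$ greater than every later term.

$(ii)$ If $\sigma\sim\lambda$, then $c(\sigma)$ and $c(\lambda)$ agree outside $W$.
In Case C, $\lambda$ is the $\prec$-smallest element of its class. In Case B the
class is $\{\nu\prec\lambda\}$. In Case A it is $\{\nu\prec\lambda\prec\tau\}$, where
$\tau$ has the parts $(a+1,a,a-1,a-2)$ in the window.
\end{lem}

\begin{proof}
(i) The step (\ref{STEP}) is $\pm1$ at a close pair and at most $-3$ elsewhere. So
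it is enough to compare the terms of the window with the two neighboring terms.
If $\lambda$ does not have three equal parts, no term of the window is more than $1$
above its first term or more than $1$ below its last term, and the claim follows.

Otherwise let $\lambda_i=\lambda_{i+1}=\lambda_{i+2}=a$. Here and below we subtract
$2a+i$ from all terms, so that these parts give $(0,1,2)$. By admissibility
$\lambda_{i-1}\geq a+3$ if $i>1$, so the preceding term is at least $5$. In Case C
any following part is at most $a-3$, so the next term is at most $-3$. In Case A the
window reads $(0,1,2,-1)$ and the next term is at most $-4$.

(ii) Let $j\notin W$ and $z=c_j(\lambda)$. The sequence $c(\sigma)$ avoids $z\pm1$ by
(i), and it never rises by more than $1$ in one step. Hence it lists first the $j-1$
terms greater than $z$, and then $z$. Thus $c_j(\sigma)=z$.

Since $c_k\equiv k \pmod 2$, the terms of the window can only be permuted among
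positions of the same parity. If $|W|\leq2$, this gives $\sigma=\lambda$. If $|W|=3$,
only the first and third terms can be exchanged. They are different only for the
parts $(a,a,a)$ and $(a+1,a,a-1)$, whose terms $(0,1,2)$ and $(2,1,0)$ are turned
into each other. As $(a,a,a)\prec(a+1,a,a-1)$, this settles Cases B and C. In Case A
the four arrangements are
\[
(0,1,2,-1),\quad(2,-1,0,1),\quad(2,1,0,-1),\quad(0,-1,2,1).
\]
The first three correspond to $\lambda,\nu,\tau$, and the last violates (\ref{STEP}).
\end{proof}

\section{Leading partitions of the polynomials in $J_n$}

\begin{prop}\label{prop:upper}
The leading partition of a nonzero homogeneous $f\in J_n$ is admissible.
\end{prop}

\begin{proof}
Suppose that it is $\sigma\cup\eta$, where $\sigma\in\pi_4$ is not admissible. Let $g$
be the coefficient of $x_5^{\eta_1}\cdots x_n^{\eta_{n-4}}$ in $f$. Then $g\in J_4$ is
homogeneous, and its leading partition is $\sigma$ by (\ref{UNION}).

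Let $\sigma=\alpha\cup\beta$, where $\alpha$ and $\beta$ are close pairs. The monomial
$x^{|\alpha|}y^{|\beta|}$ occurs in $\rho m_\mu$ if and only if $\mu=\alpha'\cup\beta'$
for some $\alpha',\beta'\in\pi_2$ with $|\alpha'|=|\alpha|$ and $|\beta'|=|\beta|$. There
is no cancellation, since all contributions are powers of $t$. We then have
$\alpha'\succeq\alpha$ and $\beta'\succeq\beta$, so $\mu\succeq\sigma$. Therefore exactly
one term of $g$, the leading one, contributes to this monomial. Hence $\rho g\neq0$,
a contradiction.

Let $\sigma=(l+2,l,l,l)$. The only smaller partition of the same size is
$(l+1,l+1,l,l)$. So $g$ is proportional to
$(x_1x_2x_3x_4)^l(m_{(2,0,0,0)}+b\,m_{(1,1,0,0)})$ for some $b\in K$. But
\[
\rho(m_{(2,0,0,0)}+b\,m_{(1,1,0,0)})=(1+t^2+bt)(x^2+y^2)+b(1+t)^2xy
\]
is nonzero for every $b$, again a contradiction.
\end{proof}

\section{Construction of the basis in $J_n$}

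Let $V_\lambda\subset\Lambda_n$ be the generalized eigenspace of $D|_{q=t^{-2}}$ with
eigenvalue $[\varepsilon_\lambda]$. By triangularity, $\dim V_\lambda$ is the number of
partitions $\sigma\sim\lambda$, and the leading partition of any nonzero element of
$V_\lambda$ is one of them. They all have size $|\lambda|$, so $V_\lambda$ consists of
homogeneous polynomials.

We begin with a variant of the usual criterion for the absence of poles
(cf.\ \cite[Lemma 2.1]{K}).

\begin{lem}\label{lem:pole}
Let $F$ be a $\mathbb{C}(q,t)$-linear combination of the $P_\sigma$ with
$\sigma\sim\lambda$. If the coefficient of $m_\sigma$ in $F$ is regular for every
$\sigma\sim\lambda$, then $F$ is regular and $[F]\in V_\lambda$.
\end{lem}

\begin{proof}
Take the least $k\geq0$ such that $(1-t^2q)^kF$ is regular, and let $f$ be its
specialization. The operator $\prod_{\sigma\sim\lambda}(D-\varepsilon_\sigma)$ annihilates
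$F$, so $f\in V_\lambda$. If $k>0$, then $f$ is nonzero and contains no $m_\sigma$ with
$\sigma\sim\lambda$, which is impossible.
\end{proof}

The next lemma is the main step. We order monomials lexicographically, with
$x>y>x_5>\dots>x_n$.

\begin{lem}\label{lem:restrict}
Let $f\in V_\lambda$ and $\rho f\neq0$. If $M=x^dy^ex_5^{d_5}\cdots x_n^{d_n}$ is the
leading monomial of $\rho f$, then
\begin{equation}\label{SEQ}
(d+1,\ d+2,\ e+3,\ e+4,\ 2d_5+5,\ \dots,\ 2d_n+n)
\end{equation}
is a permutation of $c(\lambda)$.
\end{lem}

\begin{proof}
Put $q=t^{-2}$ and $g=\rho f$. No denominator of the $A_j$ vanishes under $\rho$, and
$\rho A_1=\rho A_3=0$. The shift $T_2$ replaces the pair $(x,tx)$ by $(x,t^{-1}x)$. Up
to order, this is the original pair with $t^{-1}x$ in place of $x$. The same holds
for $T_4$ and $y$. Since $f$ is symmetric,
\[
\rho(Df)=(\rho A_2)\,g|_{x\mapsto x/t}+(\rho A_4)\,g|_{y\mapsto y/t}
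+\sum_{j\geq5}(\rho A_j)\,T_jg .
\]
In each of these fractions $\rho A_j$ the numerator and the denominator have the same
leading monomial. The ratio of their leading coefficients is $(1+t)t^{n-j}$ for
$j=2,4$, and $t^{n-j}$ for $j\geq5$. Clearing denominators, we see that
$\rho(Df)-\varepsilon g$ contains only monomials smaller than $M$, where
\[
\varepsilon=(1+t)t^{n-2-d}+(1+t)t^{n-4-e}+\sum_{j\geq5}t^{n-j-2d_j}.
\]
Suppose that $\varepsilon\neq[\varepsilon_\lambda]$. Then $\rho((D-[\varepsilon_\lambda])f)$
again has leading monomial $M$, and by induction so has
$\rho((D-[\varepsilon_\lambda])^Nf)$ for every $N$. This contradicts $f\in V_\lambda$.
Hence $\varepsilon=[\varepsilon_\lambda]$, and we compare the exponents of $t$.
\end{proof}

\begin{prop}\label{prop:dim}
In Cases B and C we have $V_\lambda\subset J_n$. In Case A we have
$V_\lambda\cap J_n\neq0$.
\end{prop}

\begin{proof}
Suppose that $f\in V_\lambda$ and $\rho f\neq0$. Each of the first four terms of
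(\ref{SEQ}) differs by $1$ from another term. By Lemma \ref{lem:class}(i), all four
come from the window. This is impossible in Cases B and C, where $|W|\leq3$.

In Case A the terms of the window are four consecutive integers, which leaves two
possibilities for $(d,e)$. We have $d_5\geq\dots\geq d_n$, because $\rho f$ is symmetric
in $x_5,\dots,x_n$. So the sequence $2d_j+j$ never rises by more than $1$ in one step.
Its terms are the $c_k(\lambda)$ with $k\notin W$, any two of which differ by at least
$2$. It therefore lists them in decreasing order, and this determines the $d_j$.
Thus the elements of $\rho V_\lambda$ have at most two different leading monomials,
and $\dim\rho V_\lambda\leq2<3=\dim V_\lambda$.
\end{proof}

It remains to deal with the coefficient $\kappa$ in Cases A and B. Let $\lambda^W$ and
$\nu^W$ consist of the parts of $\lambda$ and $\nu$ in the window. We take their
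Macdonald polynomials, and the map $u_0$, in the $|W|$ variables $x_j$ with $j\in W$,
and put $\kappa^W=u_0(P_{\lambda^W})/u_0(P_{\nu^W})$. Let $Lf$ be the coefficient of
$\prod_{j\notin W}x_j^{\lambda_j}$ in $f$. It is a polynomial in the same $|W|$
variables. The first part of the following lemma is well known.

\begin{lem}\label{lem:local}
$(i)$ We have $LP_\lambda=P_{\lambda^W}$ and $LP_\nu=P_{\nu^W}$.

$(ii)$ The ratio $\kappa/\kappa^W$ is regular, and $[\kappa/\kappa^W]=1$.
\end{lem}

\begin{proof}
(i) For any $\mu\in\pi_n$, all exponents in $P_\mu$ lie between $\mu_n$ and $\mu_1$.
Let $g$ be the coefficient of $x_1^{\mu_1}$ in $P_\mu$, and let $D'$ be the operator $D$
in $n-1$ variables. Dividing $DP_\mu=\varepsilon_\mu P_\mu$ by $x_1^{\mu_1}$ and letting
$x_1\to\infty$, we get $q^{\mu_1}t^{n-1}g+D'g=\varepsilon_\mu g$. The eigenvalues of $D'$
are distinct, and $x_2^{\mu_2}\cdots x_n^{\mu_n}$ has coefficient $1$ in $g$. Hence
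$g=P_{(\mu_2,\dots,\mu_n)}$. In the same way, letting $x_n\to0$, we find that the
coefficient $h$ of $x_n^{\mu_n}$ satisfies $q^{\mu_n}h+tD'h=\varepsilon_\mu h$, so
$h=P_{(\mu_1,\dots,\mu_{n-1})}$. Now remove the parts outside $W$ one at a time.

(ii) The partitions $\lambda$ and $\nu$ agree outside $W$, and $|\lambda^W|=|\nu^W|$.
So (\ref{EV}) gives
\[
\frac{\kappa}{\kappa^W}=\prod\frac{B_{k-j}(\lambda_j-\lambda_k)}{B_{k-j}(\nu_j-\nu_k)},
\]
where the product is over the pairs $j<k$ with exactly one index in $W$. Define
nonzero elements $G(z)\in K$, for integers $z\geq2$, by
\[
G(2)=G(3)=1,\qquad \frac{G(z+2)}{G(z)}=\frac{1-t^{1-z}}{1-t^{-z}}.
\]
If $z=2m-s\geq2$, then $B_s(m+1)/B_s(m)$ is regular and specializes to
$G(z+2)/G(z)$. Therefore the factor indexed by $(j,k)$ is regular and specializes to
\[
\frac{G(c_j(\lambda)-c_k(\lambda))}{G(c_j(\nu)-c_k(\nu))},
\]
both arguments being at least $2$ by Lemma \ref{lem:class}. The product of these
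ratios is $1$, because $c(\nu)$ is obtained from $c(\lambda)$ by permuting the terms
of the window.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:class}(ii), neither $\lambda$ in Case C nor $\nu$ in Cases A and B
dominates another member of its class. The same is true of $\lambda$ in Case A, since
$\nu_1+\dots+\nu_i>\lambda_1+\dots+\lambda_i$. By Lemma \ref{lem:pole}, the Macdonald
polynomials of all these partitions are regular, and their specializations lie in
$V_\lambda$.

{\it Case C}. We have $[P_\lambda]\in V_\lambda\subset J_n$ by Proposition
\ref{prop:dim}.

{\it Case B}. The coefficient of $m_\lambda$ in $\bar P_\lambda$ is $1$. By Lemma
\ref{lem:pole} and Proposition \ref{prop:dim}, it suffices to show that the
coefficient $\gamma$ of $m_\nu$ is regular. The only partition in $\pi_3$ strictly
dominated by $\lambda^W$ is $\nu^W$. Hence Lemma \ref{lem:local}(i) gives
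\[
m_{\lambda^W}+\gamma\,m_{\nu^W}=L\bar P_\lambda=P_{\lambda^W}-\kappa P_{\nu^W}.
\]
Applying $u_0$, we obtain
\[
u_0(m_{\lambda^W})+\gamma\,t^{3a}=u_0(P_{\lambda^W})\,(1-\kappa/\kappa^W).
\]
The factor $u_0(P_{\lambda^W})=t^{3a-2}B_1(1)^2B_2(2)$ has a simple pole at $t^2q=1$,
and the other factor vanishes there by Lemma \ref{lem:local}(ii). So $\gamma$ is
regular.

{\it Case A}. By Proposition \ref{prop:dim} there is a nonzero
$f\in V_\lambda\cap J_n$. Neither $\nu$ nor $\tau$ is admissible, so the leading
partition of $f$ is $\lambda$ by Proposition \ref{prop:upper}. We normalize its
coefficient to be $1$. For a suitable $\gamma\in K$, the element
$f-[P_\lambda]+\gamma[P_\nu]$ of $V_\lambda$ contains none of $m_\tau,m_\lambda,m_\nu$,
and so it is zero. Thus $f=[P_\lambda]-\gamma[P_\nu]$.

Since $f$ is symmetric, we may impose the zero condition on the four variables of
the window. Hence $Lf=[P_{\lambda^W}]-\gamma[P_{\nu^W}]$ belongs to $J_4$, and in
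particular it vanishes at $(1,t,t^2,t^3)$. By (\ref{EV}),
\[
u_0(P_{\lambda^W})=u_0(P_{\nu^W})=t^{6a-6}\,\frac{(1-t^4)(1-qt^4)}{(1-t)(1-qt)},
\]
which is regular and nonzero at $q=t^{-2}$. Therefore $\gamma=1$ and $\kappa^W=1$. By
Lemma \ref{lem:local}(ii), $\kappa$ is regular and $[\kappa]=1$. It follows that
$\bar P_\lambda$ is regular and $[\bar P_\lambda]=f\in J_n$.

In all cases $[\bar P_\lambda]$ is homogeneous with leading partition $\lambda$, so
these polynomials are linearly independent. By Proposition \ref{prop:upper}, the
leading term of any nonzero homogeneous element of $J_n$ can be removed by
subtracting a multiple of one of them. There are finitely many partitions of each
size, so they span $J_n$.
\end{proof}

\section{A corollary and discussion}

The proof gives a description of the ideal in which the principal specialization
does not appear.

\begin{cor}
We have
\[
J_n=\bigoplus_{\lambda\ \mathrm{in\ Case\ C}}V_\lambda\ \oplus
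\bigoplus_{\lambda\ \mathrm{in\ Case\ A}}K\,[P_\lambda-P_\nu].
\]
\end{cor}

\begin{proof}
We have seen that all summands lie in $J_n$. By Lemma \ref{lem:class}(ii) they belong
to different eigenvalues. They contain all the basis elements, because in Case B the
partition $\nu$ belongs to Case C and $V_\nu=V_\lambda$.
\end{proof}

The proof of Proposition \ref{prop:upper} works without change over $\mathbb{C}$ with
$t=1$. Together with Theorem \ref{thm:main}, this is what the limiting argument of
\cite[Section 5]{KMSV} requires to produce the basis of modified Jack polynomials
for the locus of polynomials with two double roots.

The proof of Lemma \ref{lem:restrict} applies equally to any number $m\leq n/2$ of
conditions $x_2=tx_1,\dots,x_{2m}=tx_{2m-1}$. It shows that all elements of $V_\lambda$
vanish on this subspace unless $c(\lambda)$ contains $m$ disjoint pairs of terms
differing by $1$. If all gaps of $\lambda$ are at least $2$, there is no such pair, so
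$[P_\lambda]$ vanishes for $x_2=tx_1$. This is the case of \cite{FJMM02} used in
\cite{KMSV}. For $m\geq3$ a full basis would also require the kernels of the
restriction on the remaining spaces $V_\lambda$, which we have not determined.

\end{document}
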